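\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Fully-nonlinear evolution equations and systems\\ with one Lie-B\"acklund symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that a scalar evolution equation of order $n$ with a single Lie-B\"acklund symmetry of order $m\geq2$, $m\neq n$, is polynomial in all derivatives of order above five. A fully-nonlinear equation has only contact symmetries unless $n\in\{2,3,5\}$. This gives the complete Lie-B\"acklund symmetry algebras of all but three members of two sequences of Euler and Euler, and it proves their conjecture with one symmetry in place of infinitely many. We then treat systems with any number of components. If the separant is invertible and diagonalisable and its eigenvalues depend on the highest derivatives, a symmetry of order above $n$ can again exist only for $n\in\{2,3,5\}$.
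\end{abstract}

\section{Introduction}

Euler and Euler \cite{EE25} recently studied the fully-nonlinear equations
\begin{gather}
\label{seq}
u_t=\left(u_{(2k+1)x}\right)^{-n_k},\qquad n_k\notin\{-1,0\},\quad k=1,2,3,\ldots,
\end{gather}
where $u_{jx}$ stands for the $j$th $x$-derivative of $u$. They found that the Lie point symmetry algebra has dimension $2k+6$ if $n_k=k/(k+1)$ (Case 1) and dimension $2k+5$ otherwise (Case 2). Three members are known to be symmetry-integrable \cite{EE22,EEB}, namely
\begin{gather}
\label{three}
u_t=u_{3x}^{-1/2},\qquad u_t=u_{3x}^{-2},\qquad u_t=u_{5x}^{-2/3}.
\end{gather}
Their computer search found no higher symmetry of $u_t=u_{7x}^{-3/4}$ up to order 19, and they left Case 1 open for $k\geq3$. They also conjectured how a symmetry-integrable equation of any order must depend on its highest derivative.

The closest general result is due to Bilge \cite{Bilge}. She showed that a scalar equation of odd order $n\geq7$ with a nontrivial conserved density of order $n+1$ is quasilinear. Symmetries of high enough order would supply such a density, so her theorem already excludes an infinite hierarchy for (\ref{seq}) with $k\geq3$. Mizrahi and Bilge \cite{MB} used three canonical densities to obtain polynomiality in the top three derivatives. Sanders and Wang \cite{SW} and Chen \cite{Chen} need only one symmetry, but their equations have the form $u_t=u_{nx}+f$, with $f$ a polynomial or power series of lower order. The results for systems of arbitrary order in \cite{BSW01,MNW} also concern a constant coefficient matrix of the highest derivatives.

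In this Letter we assume one symmetry and no conservation law, homogeneity or polynomiality. The equation and the symmetry may depend on $x$ and $t$. We use the symbolic method and the theorem of Beukers, as in \cite{SW}, but apply them to the leading parts of the Fr\'echet derivatives at a generic point of the jet space.

Section 2 derives the identities for these leading parts. In Section 3 we prove polynomiality in \emph{all} derivatives above order five, the conjecture of \cite{EE25}, and the completeness of the symmetry algebras of (\ref{seq}). In Section 4 we extend the restriction $n\in\{2,3,5\}$ to systems, for which we know of no earlier result of this kind. Section 5 contains concluding remarks.

\section{The invariance condition and its leading symbols}

Consider
\begin{gather}
\label{eq}
u_t=F(x,t,u,u_x,\ldots,u_{nx}),\qquad n\geq2,\quad u\in V=\mathbb C^N.
\end{gather}
A prime denotes differentiation with respect to $u_{nx}$, so that $F''$ and $F'''$ are symmetric multilinear maps on $V$. The separant $A=F'$ is always assumed invertible. All functions are analytic and we work near a generic point, where eigenvalues and spectral projectors are analytic as well.

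Put $\p_G=\sum_j(D_x^jG)\,\p/\p u_{jx}$ and $D_t=\p/\p t+\p_F$. A Lie-B\"acklund symmetry $Q\,\p/\p u$ of order $m$ is a solution $Q(x,t,u,\ldots,u_{mx})$ of
\begin{gather}
\label{IC}
D_tQ=\p_QF
\end{gather}
whose leading matrix $B=\p Q/\p u_{mx}$ is not zero. We take $m\geq2$ in this section.

The $p$th symbol of a differential function $G$ is the polynomial
\begin{gather*}
G_p(\xi_1,\ldots,\xi_p)=\sum_{j_1,\ldots,j_p}\xi_1^{j_1}\cdots\xi_p^{j_p}\,
\frac{\p^pG}{\p u_{j_1x}\cdots\p u_{j_px}} .
\end{gather*}
Its coefficients are $p$-linear maps on $V$, whose arguments we write in square brackets. Degrees always refer to the $\xi_i$. For symbols $X$ and $Y$ with $i$ and $j$ arguments, set
\begin{gather*}
X\circ Y=\sum_{|I|=j}X\big(\xi_I,(\xi_s)_{s\notin I}\big)\,Y\big((\xi_s)_{s\in I}\big),
\qquad \xi_I=\sum_{s\in I}\xi_s .
\end{gather*}
Here $I\subset\{1,\ldots,i+j-1\}$, and the value of $Y$ is inserted into the first argument of $X$. Define $X\bullet Y$ in the same way, with $\xi_I$ replaced by $\xi_I+D_x$ and $D_x$ acting on $Y$ only. The two products differ by terms of degree less than $\deg X+\deg Y$. The Leibniz rule gives
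\begin{gather}
\label{rules}
(D_xG)_p=(D_x+\xi_1+\cdots+\xi_p)G_p,\qquad
(\p_HG)_p=\p_H(G_p)+\sum_{i+j=p+1}G_i\bullet H_j,
\end{gather}
with $i,j\geq1$. Hence (\ref{IC}) implies
\begin{gather}
\label{ICp}
D_t(Q_p)-\p_Q(F_p)+\sum_{i+j=p+1}\left(Q_i\bullet F_j-F_i\bullet Q_j\right)=0 .
\end{gather}
For $p=1$ the coefficient of $\xi_1^{m+n}$ gives $[A,B]=0$.

\begin{lemma}
\label{L1}
If $(\lambda,\mu)$ is a pair of joint eigenvalues of $A$ and $B$, then $\mu=c(t)\lambda^{m/n}$.
\end{lemma}

\begin{proof}
Let $A^-=\p F/\p u_{(n-1)x}$ and $B^-=\p Q/\p u_{(m-1)x}$. The coefficient of $\xi_1^{m+n-1}$ in (\ref{ICp}) with $p=1$ is
\begin{gather*}
mB\,D_xA-nA\,D_xB+[B,A^-]+[B^-,A]=0 .
\end{gather*}
We may assume $\mu\neq0$. Let $C$ be $(AB)^{-1}$ on the joint generalised eigenspace $E$ of $(\lambda,\mu)$ and zero on the other such spaces. Multiply by $C$ and take the trace. Commutators with $A$ or $B$ drop out, including those produced by passing to a frame adapted to these spaces. What remains is $mD_x\log\det A|_E=nD_x\log\det B|_E$, that is $D_x(\mu\lambda^{-m/n})=0$.
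\end{proof}

Put $f_1=A\xi_1^n$, $q_1=B\xi_1^m$ and
\begin{gather*}
\cL X=X\circ f_1-f_1\circ X,\qquad \cM X=X\circ q_1-q_1\circ X .
\end{gather*}
These operators commute and are derivations of $\circ$. On symbols with $p$ arguments, the eigenvalues of $\cL$ are
$\lambda_1\xi_1^n+\cdots+\lambda_p\xi_p^n-\lambda_0(\xi_1+\cdots+\xi_p)^n$,
where the $\lambda_i$ are eigenvalues of $A$. So for $p\geq2$ the operator $\cL$ is invertible over the rational functions of the $\xi_i$.

\begin{lemma}
\label{L2}
Let $b\geq0$ be real and $K\geq3$. Suppose that $\deg F_p\leq n+(p-1)b$ for $p\leq K$. Then $\deg Q_p\leq m+(p-1)b$ for $p\leq K$, and the homogeneous parts $f_p$ and $q_p$ of exactly these degrees satisfy
\begin{gather}
\label{top}
\sum_{i+j=p+1}\left(q_i\circ f_j-f_i\circ q_j\right)=0,\qquad p\leq K .
\end{gather}
In particular, with $\varphi=\cL^{-1}f_2$,
\begin{gather}
\label{quad}
\cL q_2=\cM f_2,\\
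\label{cub}
\cL(q_3+q_2\circ\varphi)=\cM(f_3+f_2\circ\varphi).
\end{gather}
\end{lemma}

\begin{proof}
We use induction on $p$. If $\delta=\deg Q_p>m+(p-1)b$, then the only term of degree $\delta+n$ in (\ref{ICp}) is $\cL$ applied to the leading part of $Q_p$. This is impossible since $\cL$ is injective. The terms of degree $m+n+(p-1)b$ then give (\ref{top}).

The case $p=2$ is (\ref{quad}), so $q_2=\cM\varphi$. By the derivation property,
\begin{gather*}
\cL(q_2\circ\varphi)-\cM(f_2\circ\varphi)=q_2\circ f_2-f_2\circ q_2,
\end{gather*}
which turns the case $p=3$ into (\ref{cub}).
\end{proof}

Let
\begin{gather*}
P^{(p)}_n=(\xi_1+\cdots+\xi_p)^n-\xi_1^n-\cdots-\xi_p^n,\qquad
\Delta=\xi_1^2+\xi_1\xi_2+\xi_2^2 .
\end{gather*}
We need the following theorem of Beukers \cite{Beukers,SW}. It is also stated in \cite[Appendix 1]{Chen}.

\medskip\noindent
{\bf Theorem (Beukers).} {\it Let $m,n\geq2$, $m\neq n$, and let $\gamma_p$ be the greatest common divisor of $P^{(p)}_n$ and $P^{(p)}_m$. Then $\gamma_p=1$ for $p\geq4$. If $mn$ is even, then $\gamma_2=\xi_1\xi_2$ and $\gamma_3=1$. If $mn$ is odd, then
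\begin{gather*}
\gamma_2=\xi_1\xi_2(\xi_1+\xi_2)\Delta^\epsilon,\qquad
\gamma_3=(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3),
\end{gather*}
where $\epsilon=0$ if $3\mid mn$, $\epsilon=2$ if $m\equiv n\equiv1\pmod 6$, and $\epsilon=1$ otherwise.}
\medskip

For a simple eigenvalue $\lambda$ of $A$ we denote by $e$ and $\ell$ right and left eigenvectors with $\ell e=1$. Then $Be=\mu e$ and $\ell B=\mu\ell$ for some $\mu$.

\begin{lemma}
\label{L3}
Let $m\neq n$ be odd, and let $\zeta^{n-1}=1$, $\zeta\neq\pm1$. There is a non-constant analytic function $y(z)$ with $y(0)=\zeta$ such that $P_n^{(3)}=0$ and $P_m^{(3)}\neq0$ on the arc
\begin{gather*}
\Gamma_\zeta:\quad (\xi_1,\xi_2,\xi_3)=(1,\,y(z),\,z-y(z)),\qquad z\neq0\ \mbox{small}.
\end{gather*}
If $\lambda$ is simple and $\mu\neq0$, then, in the setting of Lemma \ref{L2},
\begin{gather}
\label{amp}
\ell\,(f_3+f_2\circ\varphi)[e,e,e]=0
\end{gather}
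at every point of $\Gamma_\zeta$ where the three vectors $\varphi(\xi_i,\xi_j)[e,e]$ are finite.
\end{lemma}

\begin{proof}
We have $P_n^{(3)}(1,y,z-y)=z\,g(y,z)$ with $g(y,0)=n(1-y^{n-1})$. The implicit function theorem therefore gives $y(z)$. It is not constant, because the coefficient of $z^{n-1}$ in $P_n^{(3)}(1,\zeta,z-\zeta)$ is $n(1+\zeta)\neq0$.

The arc avoids the lines $\gamma_3=0$. Off these lines $P_n^{(3)}$ and $P_m^{(3)}$ have finitely many common zeros with $\xi_1=1$, so $P_m^{(3)}\neq0$ for small $z\neq0$. On the component $\ell(\cdot)[e,e,e]$ the operators $\cL$ and $\cM$ multiply by $-\lambda P_n^{(3)}$ and $-\mu P_m^{(3)}$. Now (\ref{amp}) follows from (\ref{cub}).
\end{proof}

The choice $b=n$ is always allowed in Lemma \ref{L2}. It gives $f_2=(\xi_1\xi_2)^nF''$ and $f_3=(\xi_1\xi_2\xi_3)^nF'''$, and (\ref{amp}) becomes
\begin{gather}
\label{ampn}
\ell F'''[e,e,e]+R(s_{12})+R(s_{13})+R(s_{23})=0,\\
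R(s)=\ell F''\big[e,(\lambda s-A)^{-1}F''[e,e]\big],\qquad
s_{ij}=\frac{\xi_i^n+\xi_j^n}{(\xi_i+\xi_j)^n}.\nonumber
\end{gather}
Note that $R(\infty)=0$. As $z\to0$ on $\Gamma_\zeta$,
\begin{gather}
\label{lim}
s_{12}\to(1+\zeta)^{1-n},\qquad s_{13}\to(1-\zeta)^{1-n},\qquad s_{23}\to\infty .
\end{gather}

\section{On the Lie-B\"acklund symmetries of scalar equations}

In this section $N=1$, so that $\cL=-AP_n^{(p)}$ and $\cM=-BP_m^{(p)}$. We write $\omega=e^{2\pi i/3}$.

\begin{proposition}
\label{P1}
Let (\ref{eq}) admit a symmetry of order $m\geq2$, $m\neq n$. Put $d=2$ if $mn$ is even, $d=3$ if $mn$ is odd and divisible by $3$, and $d=5$ otherwise. Then
\begin{gather*}
\frac{\p^pF}{\p u_{j_1x}\cdots\p u_{j_px}}=0\qquad\mbox{whenever}\quad (j_1-d)+\cdots+(j_p-d)>n-d .
\end{gather*}
Thus, for $n>d$, the function $F$ is a polynomial in $u_{(d+1)x},\ldots,u_{nx}$ with coefficients depending on $x,t,u,\ldots,u_{dx}$. Its weighted degree is at most $n-d$, where $u_{jx}$ has weight $j-d$. In particular, the equation is quasilinear and its separant has order at most $d$.
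\end{proposition}

\begin{proof}
The claim is that $\deg F_p\leq n+(p-1)d$ for all $p$. If it fails, then for some $K\geq3$
\begin{gather*}
b=\max_{2\leq p\leq K}\frac{\deg F_p-n}{p-1}>d .
\end{gather*}
Let $p$ be the least index at which the maximum is attained. In Lemma \ref{L2} we then have $f_p\neq0$ and $f_j=0$ for $1<j<p$. So (\ref{top}) reads $AP_n^{(p)}q_p=BP_m^{(p)}f_p$, and
\begin{gather*}
f_p=g\,P_n^{(p)}/\gamma_p,\qquad \deg g=(p-1)b+\deg\gamma_p,
\end{gather*}
for a symmetric homogeneous polynomial $g\neq0$. In each variable $f_p$ has degree at most $n$, and $P_n^{(p)}$ has degree $n-1$. Hence $g$ has degree at most $1+\deg_{\xi_1}\gamma_p$ in each variable. There are three possibilities.

\begin{enumerate}
\item If $p\geq3$ and $\gamma_p=1$, then $(p-1)b\leq p$. So $b\leq3/2<d$.
\item If $p=3$ and $mn$ is odd, then $2b+3\leq9$. So $b\leq3\leq d$.
\item If $p=2$, then $1+\deg_{\xi_1}\gamma_2=\deg\gamma_2$. So $b\leq\deg\gamma_2$. This degree equals $d$ unless $m\equiv n\equiv1\pmod6$, in which case it equals $7$.
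\end{enumerate}

It remains to exclude $p=2$, $m\equiv n\equiv1\pmod 6$ and $b\in\{6,7\}$. Here $g$ is symmetric of degree $b+7$, with degree at most $7$ in each variable. So $g$ is a multiple of $(\xi_1\xi_2)^b(\xi_1+\xi_2)^{7-b}$, and
\begin{gather*}
\varphi=\alpha\,\frac{(\xi_1\xi_2)^{b-1}(\xi_1+\xi_2)^{6-b}}{\Delta^2},\qquad
f_2=-AP_n^{(2)}\varphi,\qquad\alpha\neq0 .
\end{gather*}
The factor $\Delta$ divides $P_n^{(2)}$ exactly twice, since the second derivative of $P_n^{(2)}(1,y)$ at $y=\omega$ is $n(n-1)$. Hence $f_2\neq0$ at the nonzero points where $\Delta=0$.

Let $z\to0$ on $\Gamma_\omega$, so that $(\xi_1,\xi_2,\xi_3)\to(1,\omega,-\omega)$, and consider the three terms of $f_2\circ\varphi$.
\begin{itemize}
\item The term $f_2(\xi_1+\xi_2,\xi_3)\varphi(\xi_1,\xi_2)$ is finite for $z\neq0$ and unbounded. Indeed, $y(z)$ is not constant, $\varphi$ has a pole at $(1,\omega)$, and $f_2(-\omega^2,-\omega)\neq0$.
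\item The term $f_2(\xi_1+\xi_3,\xi_2)\varphi(\xi_1,\xi_3)$ is bounded, since $\varphi$ is regular at $(1,-\omega)$.
\item The term $f_2(z,1)\varphi(\xi_2,\xi_3)$ is $O(z^b)\,O(z^{-1})$, hence bounded.
\end{itemize}
As $f_3$ is a polynomial, this contradicts (\ref{amp}).
\end{proof}

A symmetry $Q=c(t)F+S(x,t,u,u_x)$ is a contact symmetry, since it equals $c(t)u_t+S$ on solutions.

\begin{proposition}
\label{P2}
Let $F''\neq0$. If (\ref{eq}) admits one Lie-B\"acklund symmetry that is not a contact symmetry, then one of the following holds:
\begin{enumerate}
\item $n=2$ and $2F'F'''-3(F'')^2=0$;
\item $n=3$ and $9(F')^2F''''-45F'F''F'''+40(F'')^3=0$;
\item $n=5$ and $5F'F'''-8(F'')^2=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ be such a symmetry. Its order satisfies $m\geq2$. By Lemma \ref{L1}, $B=c(t)A^{m/n}$ depends on $u_{nx}$, so $m\geq n$.

Suppose $m=n$. Then $S=Q-c(t)F$ has order $r<n$, and $D_tS-\p_SF=-\p(cF)/\p t$. The right-hand side has order at most $n$. If $r\geq2$, it does not affect the coefficient of $\xi_1^{n+r-1}$ in the first symbol, so the proof of Lemma \ref{L1} gives $\p S/\p u_{rx}=c_1(t)A^{r/n}$. This depends on $u_{nx}$, which is absurd. Hence $r\leq1$ and $Q$ is a contact symmetry, contrary to our assumption.

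Thus $m>n$. Proposition \ref{P1} gives $n\leq d$. As $d=2$ for even $n$, we obtain $n\in\{2,3,5\}$.

For $n=5$ we have $d=5$, so $m$ is odd. Apply (\ref{ampn}) with $\zeta=i$ and $R(s)=(F'')^2/(F'(s-1))$. By (\ref{lim}) we get $F'''+2R(-1/4)=0$, which is item 3.

For $n=2,3$ we use the first canonical density \cite{MSS}. Let $F_*$ and $Q_*$ be the Fr\'echet derivatives. By (\ref{IC}), the operator $D_t(Q_*)-[F_*,Q_*]$ has order at most $n$. For the formal series $\Lambda=Q_*^{-1/m}$ it follows that $D_t(\Lambda)-[F_*,\Lambda]$ has order at most $n-m-1\leq-2$. The residue of a commutator is a total $x$-derivative. Hence so is $D_t\rho$, where $\rho=B^{-1/m}=c^{-1/m}(F')^{-1/n}$.

By (\ref{rules}), the part of $(D_t\rho)_p$ of degree $(p+1)n$ must therefore vanish on $\xi_1+\cdots+\xi_p=0$. For $n=p=2$ this part is
\begin{gather*}
(\xi_1\xi_2)^2\left[\rho''F'(\xi_1^2+\xi_2^2)+\rho'F''(\xi_1+\xi_2)^2\right].
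\end{gather*}
So $\rho''=0$, which is item 1. For $n=p=3$ it is
\begin{gather*}
(\xi_1\xi_2\xi_3)^3\Big[\rho'''F'\sum_i\xi_i^3+\rho''F''\sum_{i<j}(\xi_i+\xi_j)^3+\rho'F'''\Big(\sum_i\xi_i\Big)^3\Big].
\end{gather*}
So $\rho'''F'=\rho''F''$. Since $F''/F'=-3\rho'/\rho$, this says $(\rho^2)'''=0$, which is item 2.
\end{proof}

\noindent
{\bf Remarks:} {\it Items 1--3 are the conditions of Conjecture 1 in \cite{EE25} for $n=2,3,5$. As conditions for integrability they appear in \cite{EE24,EE19,Bilge}, respectively. For all other $n$ Proposition \ref{P2} gives $F''=0$, which implies the conjectured conditions. Hence the conjecture holds as soon as there is one symmetry of order $m>n$.

Magadeev \cite{Mag} proved that the contact symmetry algebra of an evolution equation of order $n$ has dimension at most $n+5$, unless the equation is linearisable by a contact transformation. For $n\geq3$ these transformations preserve linearity in $u_{nx}$. So the whole Lie-B\"acklund algebra of a fully-nonlinear equation of order $n\notin\{2,3,5\}$ has dimension at most $n+5$.}

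\medskip
We now return to the sequences (\ref{seq}).

\medskip\noindent
{\bf Regarding Case 1:} The members with $k\geq3$ have only contact symmetries, by Proposition \ref{P2}. For $k=2$, put $w=u_{5x}^{-2/3}$ and
\begin{gather}
\label{Q7}
Q=4ww_{xx}-3w_x^2 .
\end{gather}
Using $w_t=-\frac23w^{5/2}w_{5x}$, one finds that both sides of (\ref{IC}) equal
\begin{gather*}
-\tfrac23w^{5/2}\left(4ww_{7x}+14w_xw_{6x}+14w_{xx}w_{5x}\right).
\end{gather*}
So $u_t=u_{5x}^{-2/3}$ has a symmetry of order 7 (compare \cite{DP}), below the lowest order 11 quoted in \cite{EE25}. This shows that $d=5$ cannot be lowered in Proposition \ref{P1}. The equations $u_t=u_{xx}^{-1}$ and $u_t=u_{3x}^{-1/2}$, with their symmetries of orders 3 and 5 \cite{EE25}, do the same for $d=2$ and $d=3$.

\medskip\noindent
{\bf Regarding Case 2:} Item 2 of Proposition \ref{P2} holds only for $n_1\in\{1/2,2\}$, and item 3 only for $n_2=2/3$. So every member of Case 2 other than $u_t=u_{3x}^{-2}$ has only contact symmetries.

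\medskip
In both cases the contact symmetries are point symmetries (see \cite{BL} for the point and contact symmetries of $u_t=F(u_{nx})$). Indeed, for $Q=c(t)F+S$ condition (\ref{IC}) reads
\begin{gather*}
\frac{S_t+(S_u+\dot c)F}{F'}=D_x^nS-S_{u_x}u_{(n+1)x}.
\end{gather*}
For $n\geq3$, applying $\p^2/\p u_{xx}\p u_{nx}$ gives $nS_{u_xu_x}=0$. Together with Proposition 1 of \cite{EE25} this proves

\begin{corollary}
\label{C1}
For every equation (\ref{seq}) other than the three equations (\ref{three}), each Lie-B\"acklund symmetry is a Lie point symmetry. The complete Lie-B\"acklund algebra has dimension $2k+6$ in Case 1 and $2k+5$ in Case 2.
\end{corollary}

\section{On the Lie-B\"acklund symmetries of systems}

Now $N$ is arbitrary. For $N=1$ the equation is fully-nonlinear exactly when its separant depends on $u_{nx}$. For systems we ask the same of an eigenvalue of the separant.

\begin{proposition}
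\label{P3}
Let (\ref{eq}) admit a symmetry of order $m\geq2$, $m\neq n$, with leading matrix $B$. Let $\lambda$ be an eigenvalue of $A$ that depends on $u_{nx}$.

\smallskip\noindent
{\bf (a)} If $A$ is diagonalisable and $B$ does not vanish on the eigenspace of $\lambda$, then $n\in\{2,3,5\}$.

\smallskip\noindent
{\bf (b)} If $B$ is invertible, then $n\in\{2,3,5,7\}$, whatever the Jordan form of $A$.
\end{proposition}

The proof needs two arithmetic facts. Put $h_n(\xi)=(\xi+1)^n-\xi^n$.

\begin{lemma}
\label{L4}
Let $n=4$ or $n\geq6$, let $m\geq2$, and let $\sigma\neq0$ be a complex number. Then $h_n-\sigma$ does not divide $\xi^nh_m$.
\end{lemma}

\begin{proof}
The roots of $h_m$ are simple. They have the form $1/(\zeta-1)$ with $\zeta^m=1$, and their real part is $-1/2$. Suppose that $h_n-\sigma$ divides $\xi^nh_m$. Its $n-1$ roots have sum $-(n-1)/2$. For $\sigma=1$ one root is $0$ and the others have real part $-1/2$, which is impossible.

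So $\sigma\neq1$ and $h_n-\sigma$ divides $h_m$. Then $\sigma$ is algebraic, and all its conjugates have the same property. The reciprocals of the roots are algebraic integers with sum $-n/(1-\sigma)$. Hence $n\sigma/(1-\sigma)$ is a nonzero algebraic integer.

Put $\xi=(i\tau-1)/2$ and $H(\tau)=\operatorname{Im}(\tau+i)^n$, so that $h_n=-2^{1-n}i^{n+1}H$. Then $H-c$ has $n-1$ distinct real roots for some real $c$ with $|c|=2^{n-1}|\sigma|$. By Rolle's theorem, $c$ lies between any two consecutive critical values of $H$. These values are $(-1)^j\sin^{1-n}\phi_j$, taken at $\tau=\cot\phi_j$, where $\phi_j=\pi j/(n-1)$.

For our $n$, two consecutive $\phi_j$ lie in $[\pi/3,2\pi/3]$. Thus
\begin{gather*}
|\sigma|\leq3^{(1-n)/2}<\frac1{n+1}.
\end{gather*}
So every conjugate of $n\sigma/(1-\sigma)$ has modulus less than $1$, a contradiction.
\end{proof}

The next proof uses Skolem's $p$-adic method, which was applied to symmetries in \cite{BSW98}.

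\begin{lemma}
\label{L5}
Let $m=6l+1$ with $l\geq2$. Then $\xi_1^m+\xi_2^m$ is not constant on the set of solutions of
$\xi_1+\xi_2=1$, $\xi_1^7+\xi_2^7=-1/27$.
\end{lemma}

\begin{proof}
With $\xi_1+\xi_2=1$ and $\theta=\xi_1\xi_2$ we have
\begin{gather*}
\xi_1^7+\xi_2^7+\tfrac1{27}=-7\left(\theta-\tfrac13\right)^2\left(\theta-\tfrac43\right).
\end{gather*}
Let $W=(-27)^l(\xi_1^m+\xi_2^m)$. For $\theta=1/3$ we have $-27\xi_i^6=1$, so $W=1$.

For $\theta=4/3$ we have $-27\xi_i^6=1-9\beta_i$, where $\beta_i=3\xi_i+5$ satisfies $\beta_i^2=13\beta_i-52$. The numbers $c_j=\xi_1\beta_1^j+\xi_2\beta_2^j$ obey $c_0=1$, $c_1=0$ and $c_{j+2}=13c_{j+1}-52c_j$. So they are integers and $c_2=-52$. The binomial theorem gives
\begin{gather*}
W-1=l(l-1)\sum_{j=2}^l\binom{l-2}{j-2}\frac{(-9)^jc_j}{j(j-1)} .
\end{gather*}
The term $j=2$ of the sum has $3$-adic valuation $4$. Every other term has valuation at least $2j-\log_3j\geq5$. Hence $W\neq1$.
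\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
We take $b=n$ in Lemma \ref{L2} and assume $n\notin\{2,3,5\}$. Let $\nu(a)$ be the derivative of $\lambda$ with respect to $u_{nx}$ in the direction $a\in V$. By hypothesis $\nu\neq0$.

\smallskip\noindent
{\bf Regarding (a).} Let $E$ be the eigenspace of $\lambda$ and $\Pi$ its spectral projector. The map $F''[\,\cdot\,,\tilde a]$ is the derivative of $A$ in the direction $\tilde a$. Differentiating $A\Pi=\lambda\Pi$ and multiplying by $\Pi$ on the left gives
\begin{gather}
\label{nu}
\Pi F''[a,\tilde a]=\nu(\tilde a)\,a,\qquad a\in E,\quad\tilde a\in V.
\end{gather}
Choose an eigenspace $\tilde E$ of $A$ on which $\nu\neq0$, and write its eigenvalue as $\tilde\lambda=\sigma\lambda$.

\smallskip\noindent
{\it Step 1: $B$ has a nonzero eigenvalue on $\tilde E$.}
Evaluate (\ref{quad}) on $E\times\tilde E$ at $(\xi_1,\xi_2)=(\xi,1)$ and apply $\Pi$. By (\ref{nu}), $h_n-\sigma$ divides every entry of the matrix
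\begin{gather*}
\xi^n\big(h_m(\xi)\,\nu(\tilde a)\,B|_E-\nu(B\tilde a)\,\mathrm{Id}_E\big),\qquad\tilde a\in\tilde E .
\end{gather*}
If $B|_E$ were not scalar, then $h_n-\sigma$ would divide $\xi^nh_m$, contrary to Lemma \ref{L4}. So $B|_E=\mu\,\mathrm{Id}_E$ with $\mu\neq0$.

Since $h_n-\sigma$ is not a monomial, $\nu(\tilde a)=0$ implies $\nu(B\tilde a)=0$. Therefore $\nu B=\tilde\mu\nu$ on $\tilde E$, where $\tilde\mu$ is an eigenvalue of $B|_{\tilde E}$, and
\begin{gather}
\label{div}
h_n-\sigma\quad\mbox{divides}\quad\xi^n\left(h_m-\tilde\mu/\mu\right).
\end{gather}
Lemma \ref{L4} shows that $\tilde\mu\neq0$.

\smallskip\noindent
{\it Step 2: $\sigma$ depends on $t$ only.}
Fix a generic $t$. By Lemma \ref{L1}, $\tilde\mu/\mu=c\,\sigma^{m/n}$ with a constant $c\neq0$. If $\sigma$ took infinitely many values, then by (\ref{div}) the equation $h_m^n=c^nh_n^m$ would have infinitely many roots. But its two sides have different degrees, $n(m-1)\neq m(n-1)$.

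Hence the derivative of $\tilde\lambda$ with respect to $u_{nx}$ is $\sigma\nu$, which does not vanish on $\tilde E$. Replacing $\lambda$ by $\tilde\lambda$, we may assume that $\nu|_E\neq0$ and that $B|_E$ has a nonzero eigenvalue $\mu$.

\smallskip\noindent
{\it Step 3: $n=7$.}
As $F''$ is symmetric, (\ref{nu}) gives $\nu(\tilde a)a=\nu(a)\tilde a$ for $a,\tilde a\in E$. So $\dim E=1$. (This is Boillat's argument for multiple characteristics of conservation laws \cite{Boillat}.) Moreover $\ell F''[e,e]=\nu(e)\neq0$.

By (\ref{quad}), $P_n^{(2)}$ divides $(\xi_1\xi_2)^nP_m^{(2)}$. Each of $\xi_1,\xi_2$ divides $P_n^{(2)}$ only once and also divides $P_m^{(2)}$. So $P_n^{(2)}$ divides $P_m^{(2)}$, and $n=\deg\gamma_2$. By Beukers' theorem, $n=7$ and $m=6l+1$ with $l\geq2$.

\smallskip\noindent
{\it Step 4: $n\neq7$.}
Let $w$ be the component of $F''[e,e]$ in the eigenspace of $A$ for $-\lambda/27$, with $w=0$ if this is not an eigenvalue. Evaluate (\ref{quad}) on $[e,e]$ and take the same component. At every solution of the equations in Lemma \ref{L5} the left-hand side vanishes and $\xi_1\xi_2\neq0$. Hence
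\begin{gather*}
Bw=\mu\,(\xi_1^m+\xi_2^m)\,w
\end{gather*}
at all these solutions, and Lemma \ref{L5} forces $w=0$.

So $(\lambda s-A)^{-1}F''[e,e]$, and with it $R(s)$, is regular at $s=-1/27$. On the other hand, $R$ has a pole at $s=1$ with residue $\nu(e)^2/\lambda\neq0$. On $\Gamma_\omega$ the function $s_{12}$ is not constant, and (\ref{lim}) gives
\begin{gather*}
s_{12}\to1,\qquad s_{13}\to-\tfrac1{27},\qquad s_{23}\to\infty .
\end{gather*}
Thus (\ref{ampn}) holds for small $z\neq0$, while $R(s_{12})$ is its only unbounded term. This contradiction proves (a).

\smallskip\noindent
{\bf Regarding (b).} Let $E$ now be a joint generalised eigenspace of $A$ and $B$, with eigenvalues $(\lambda,\mu)$ and projector $\Pi$. In place of (\ref{nu}) we have $\tr\big(\Pi F''[\,\cdot\,,\tilde a]\big)=\nu(\tilde a)\dim E$. Choose such a space $\tilde E$, with eigenvalues $(\sigma\lambda,\tilde\mu)$, on which $\nu\neq0$. Then the block $X:E\times\tilde E\to E$ of $F''$ is not zero.

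Letting $A$ and $B$ act on either argument or on the value gives six commuting operators on such blocks. Each is a scalar plus a nilpotent operator. Let $U$ be the smallest invariant subspace containing $X$, and let $U_0$ be the sum of the images of $U$ under the six nilpotent operators. Then $U_0\neq U$ by nilpotency, and $U=\mathbb CX\oplus U_0$.

The corresponding block of $q_2=\cL^{-1}\cM f_2$ has its coefficients in $U$. Reducing (\ref{quad}) modulo $U_0$ therefore gives (\ref{div}). Step 2 now applies and shows that the derivative of $\sigma\lambda$ does not vanish on $\tilde E$. So we may repeat the argument with $E=\tilde E$. It shows that $P_n^{(2)}$ divides $(\xi_1\xi_2)^nP_m^{(2)}$, and $n=7$ follows as in Step 3.
\end{proof}

\begin{corollary}
\label{C2}
Let the separant of (\ref{eq}) be invertible and diagonalisable, and let all its eigenvalues depend on $u_{nx}$. If $n\notin\{2,3,5\}$, then the system has no Lie-B\"acklund symmetry of order greater than $n$.
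\end{corollary}

For example, Corollary \ref{C2} applies for every $k\geq3$ to the vector and matrix versions of (\ref{seq}),
\begin{gather*}
u_t=\langle u_{(2k+1)x},u_{(2k+1)x}\rangle^{-(n_k+1)/2}\,u_{(2k+1)x},\qquad
U_t=\left(U_{(2k+1)x}\right)^{-n_k}.
\end{gather*}
In both cases the separant is generically diagonalisable, and its eigenvalues are nonzero and homogeneous of degree $-n_k-1\neq0$ in the highest derivatives.

\medskip\noindent
{\bf Remarks:} {\it The orders $2$, $3$ and $5$ all occur, already for $N=1$. The hypothesis on the eigenvalue cannot be weakened to $F''\neq0$. The system
\begin{gather*}
u_t=-u_{4x}+w_{4x}^2,\qquad w_t=w_{4x},
\end{gather*}
which is of the triangular type studied in \cite{BSW01}, has a separant with eigenvalues $\pm1$. It has the symmetry $(u_{mx}+G,\,w_{mx})$ for every $m\equiv1\pmod6$. Here $G$ is the quadratic differential polynomial in $w$ with second symbol $-(\xi_1\xi_2)^4P_m^{(2)}/\Delta^2$.

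Invertibility of $A$ is also needed in (a). For every $n$, the system $u_t=w_{nx}u_{nx}$, $w_t=0$ has the symmetry $\big((w_{nx}D_x^n)^2u,\,0\big)$.}

\section{Concluding remarks}

One symmetry forces a scalar evolution equation to be polynomial in its derivatives above order five, and five is the best possible bound. For the sequences (\ref{seq}), the three equations (\ref{three}) are the only members with a symmetry that is not a Lie point symmetry. For all other members, the algebras found in \cite{EE25} are the complete Lie-B\"acklund algebras.

Integrating item 3 of Proposition \ref{P2} reduces the family in Corollary 2 of \cite{EE25} to its first member:

\begin{corollary}
A fully-nonlinear scalar evolution equation of order $n\geq4$ with a non-contact symmetry has the form
\begin{gather*}
u_t=g_1\left(u_{5x}+g_2\right)^{-2/3}+g_3,\qquad g_j=g_j(x,t,u,u_x,\ldots,u_{4x}).
\end{gather*}
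\end{corollary}

Further equations of this form have recently been found in \cite{EE26}. For systems, Proposition \ref{P3} leaves one case undecided, namely order $7$ with a non-diagonalisable separant. We have also not classified the systems that do have symmetries in orders $2$, $3$ and $5$.

\end{document}
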